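\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}{Definition}

\newcommand{\sj}{\setminus j}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Stability of the Generalized Debiased Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu (2024) showed that when one column of the design is resampled, a generalized debiased Lasso statistic can be predicted from the original fit. We give a short proof of his nonasymptotic bound, with the same constants, and of his convergence theorem for correlated sub-Gaussian designs, under the same assumptions.
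The proof rests on an exact identity: the statistic is the inner product of the residualized column with a vector that depends on that column only through the signs of the other coefficients. Monotonicity of the subgradient shows that few signs change, and a union bound over sign patterns then controls the error.
The argument also improves the rate from $n^{-1/18}$ to $n^{-1/12}$, up to logarithms.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}
Fix a response $Y\in\mathbb{R}^n$ and a penalty level $\lambda>0$. Let $A,B\in\mathbb{R}^{n\times p}$ be designs that agree outside column $j$, and consider the two Lasso fits
\begin{align}
\hat\alpha&\in\argmin_{\theta\in\mathbb{R}^p}\Big\{\frac1{2n}\|Y-A\theta\|_2^2+\lambda\|\theta\|_1\Big\},
& R&:=Y-A\hat\alpha;\\
\hat\beta&\in\argmin_{\theta\in\mathbb{R}^p}\Big\{\frac1{2n}\|Y-B\theta\|_2^2+\lambda\|\theta\|_1\Big\},
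& S&:=Y-B\hat\beta.
\end{align}
Procedures such as the conditional randomization test \citep{candes2018} need a statistic of the second fit for many choices of $j$ and $B$. \citet{liu2024} found that a suitably debiased statistic can be approximated from the first fit alone. The purpose of this paper is to prove this in an elementary way.

We first recall the definitions. The residuals are unique even if the minimizers are not, so signs are defined through them: $\chi^\alpha_m:=\pm1$ if $A_{:m}^\top R=\pm n\lambda$, and $\chi^\alpha_m:=0$ otherwise. The vector $\chi^\beta$ is defined in the same way from $B$ and $S$. Put
\[
\cA:=\{m\ne j\colon\chi^\alpha_m\ne0\},\qquad \cB:=\{m\ne j\colon\chi^\beta_m\ne0\},
\]
and let $P_T$ be the orthogonal projection onto the span of the columns $A_{:m}$, $m\in T$. For a centering vector $\mu_{:j}\in\mathbb{R}^n$, abbreviate
\[
a:=A_{:j},\qquad b:=B_{:j},\qquad z:=b-\mu_{:j}.
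\]
Thus $z$ is the residualized column, written $\check B_{:j}$ by Liu. His generalized debiased coefficient and the associated statistic are
\begin{align}
\hat\beta^U_j:=\hat\beta_j+\frac{z^\top S}{z^\top(I-P_\cB)b},
\qquad
t(j,B,Y):=\frac1nz^\top\big(S+(I-P_\cB)b\hat\beta_j\big).
\label{e_t}
\end{align}
Whenever $\hat\beta_j^U$ is defined, $t(j,B,Y)=\frac1nz^\top(I-P_\cB)b\,\hat\beta_j^U$. The update formula has a short form ($\omega=0$) and a long form ($\omega=1$):
\begin{align}
t(j,B,Y)\approx\frac1nz^\top R_\omega,
\qquad R_\omega:=R+\omega(I-P_\cA)a\hat\alpha_j .
\label{e_update}
\end{align}

\paragraph*{Contributions}
We reprove the two main results on \eqref{e_update}, Theorems~1 and~4 of \citet{liu2024}. As in that paper, the plan is to show that few signs change and that few changes cause little error. Each step becomes simpler.
\begin{itemize}
\item An exact identity:
the vector paired with $z$ in \eqref{e_t} is the projection of $Y$ onto an affine space determined by the shared columns and their signs (Lemma~\ref{lem_id}). The nonasymptotic bound follows by Cauchy--Schwarz. The original proof inverts a matrix of divided differences whose entries may be infinite, which calls for a matrix continuity lemma and comparisons in the semidefinite order. None of this is needed here.

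\item A scalar union bound:
because of the identity, the error is one of finitely many linear forms in $z$, all fixed before $z$ is drawn. Hoeffding's inequality controls them (Lemma~\ref{lem_union}). This replaces the uniform bound on projections of $z$ onto subspaces, proved there by approximating balls with polytopes.

\item Sign stability from one inequality:
monotonicity of the subgradient shows that the responses for which a coordinate is nearly active meet each line in a certain direction in a short set (Lemma~\ref{lem_edge}). This replaces differentiation along the piecewise linear solution map and a packing argument with translated sets. The same inequality bounds $\hat\beta_j$ without an interpolation path.
\end{itemize}
The only results we quote, beyond the optimality conditions for the Lasso, are Hoeffding's inequality and the standard singular value bound for matrices with sub-Gaussian rows.

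\paragraph*{Organization}
Section~\ref{sec_related} reviews earlier work, and Section~\ref{sec_main} states the two theorems. Section~\ref{sec_formula} proves the identity and the nonasymptotic bound. Section~\ref{sec_conc} lists remaining questions. Appendix~\ref{sec_sign} counts sign changes for fixed designs, and Appendix~\ref{sec_sub} completes the proof for random designs.

\section{Related work}\label{sec_related}
\subsection{The debiased estimator and its update formula}
The debiased Lasso goes back to \citet{zhang2014}, \citet{vandegeer2014} and \citet{javanmard2014}. In the proportional regime, its distribution under correlated Gaussian designs was studied by \citet{bellec2023} and \citet{celentano2023}. The statistic \eqref{e_t} and both theorems below, apart from the improved rate, are due to \citet{liu2024}, whose proof is the only earlier one we know.

Besides the overall plan, we retain several of Liu's ideas. Sign changes are split into nearly active coordinates and large moves of the subgradient, and the former are studied by moving the response along a column. Sparsity comes from taking $\lambda$ large. The coefficient $\hat\beta_j$ is compared with a fit that has the law of $\hat\alpha$. Finally, conditioning a sub-Gaussian variable costs only a logarithm, which leaves room for a union bound over the changed coordinates. All the facts we need of this kind are proved below.

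\subsection{Geometry of the Lasso residual}
\citet{tibshirani2012} describe the Lasso residual as the projection of the response onto a polyhedron. They show that it is nonexpansive and, almost everywhere, locally an affine projection. Lemma~\ref{lem_id} applies this picture to the $p-1$ shared columns; the point we add is that debiasing removes the explicit dependence on the remaining column. Its norm bound uses the classical equivalence between firm nonexpansiveness of a map $T$ and nonexpansiveness of $2T-I$ \citep[Chapter~4]{bauschke2017}. Lemma~\ref{lem_union} is an elementary instance of the principle that a choice with a short description creates little selection bias; see \citet{russo2020}.

\subsection{Leave-one-out analysis}
Changes of the active set also govern the accuracy of approximate leave-one-out cross-validation. \citet{auddy2023} bound their number for the elastic net, and \citet{lin2026} obtain the order $\sqrt n$, up to logarithms, by proximal geometry and anti-concentration. These counts concern the deletion of a row, with Gaussian designs and a ridge term in the penalty. They do not apply to the present problem, in which a column is resampled, the design may be discrete, and the objective is not strongly convex.

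\section{Main results on approximate formulas}\label{sec_main}
\paragraph*{Notations}
We write $[p]:=\{1,\dots,p\}$ and $x\wedge y:=\min\{x,y\}$. The subscript $\sj$ deletes coordinate $j$, and $\|v\|_0$ is the size of the support of $v$. The sub-Gaussian norm is $\|\xi\|_{\psi_2}:=\inf\{x>0\colon\E\exp(\xi^2/x^2)\le2\}$. Positive constants $c,C$ depend only on the parameters $\mathcal P$ of Definition~\ref{defn_P} and may change between occurrences.

\subsection{Nonasymptotic error bounds}
In the first result, $A$, $B$, $Y$, $\mu_{:j}$ and the choice of minimizers are arbitrary.

\begin{thm}[\citealp{liu2024}, Theorem~1]\label{thm_det}
Assume that $\chi^\alpha$ and $\chi^\beta$ differ in at most $\varepsilon n$ coordinates, that $\|a\|_2,\|b\|_2\le D\sqrt n$, and that
\[
\|(P_{\cA\cup\Delta}-P_{\cA\setminus\Delta})z\|_2\le\Gamma\sqrt{n\varepsilon}
\quad\text{for all }\Delta\subseteq[p]\setminus\{j\}\text{ with }|\Delta|\le\varepsilon n.
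\]
Then
\begin{align}
\Big|t(j,B,Y)-\frac1nz^\top R_1\Big|\le\Gamma D\sqrt\varepsilon\,(|\hat\alpha_j|+|\hat\beta_j|).
\label{e_det}
\end{align}
If $\hat\beta_j^U$ is defined, then \eqref{e_det} also holds with $\frac1nz^\top(I-P_\cA)b\,\hat\beta^U_j$ in place of $t(j,B,Y)$, after adding $\Gamma D\sqrt\varepsilon\,|\hat\beta^U_j|$ to the right side.
\end{thm}
The proof is in Section~\ref{sec_pf1}.

\subsection{Asymptotic error bounds}
For random designs we work under Liu's assumptions.

\begin{defn}\label{defn_P}
Condition $\mathcal P=(\delta,\kappa_1,M_2,\sigma^2,C_{\rm sg})$ consists of the following.
\begin{itemize}
\item $p=\lfloor n/\delta\rfloor$ with $\delta\in(0,1)$.
\item The rows of $A$ are i.i.d.\ and centered, and their covariance $\Sigma$ has eigenvalues in $[\kappa_1^{-1},\kappa_1]$. For every $v\in\mathbb{R}^p$,
\begin{align}
\E\exp(A_{1:}v)\le\exp(C_{\rm sg}\|v\|_2^2).
\label{e_sg}
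\end{align}
\item $Y=A\alpha+w$, where $\alpha$ is deterministic with $\|\alpha\|_2^2\le M_2p$, and $w\sim\mathcal N(0,n\sigma^2I_n)$ is independent of $A$, with $\sigma>0$.
\end{itemize}
\end{defn}

For each $j$, form $B^{(j)}$ by redrawing column $j$ from its conditional law given $A_{:\sj}$, conditionally independently of $(A_{:j},w)$. Take $\mu_{:j}:=\E[A_{:j}\mid A_{:\sj}]$. With $B=B^{(j)}$ in the definitions of Section~\ref{sec_intro}, let
\[
\err_j:=\max_{\omega\in\{0,1\}}\Big|t(j,B^{(j)},Y)-\frac1nz^\top R_\omega\Big|.
\]

\begin{thm}\label{thm_main}
There are $\lambda_0$ and $C$, depending only on $\mathcal P$, such that under Condition $\mathcal P$, for all $\lambda\ge\lambda_0$ and $n\ge2$,
\begin{align}
\frac1p\sum_{j=1}^p\E[\err_j\wedge1]\le Cn^{-1/6}\ln n.
\label{e_main}
\end{align}
In particular, $\err_j\le n^{-1/12}$ for all $j$ outside a set of expected size at most $Cpn^{-1/12}\ln n$.
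\end{thm}
The proof is in Appendix~\ref{sec_sub}. Theorem~4 of \citet{liu2024} is the last assertion with $n^{-1/18}$ in place of $n^{-1/12}$ and unspecified logarithmic factors, for both forms of \eqref{e_update}. It likewise requires $\lambda$ to exceed a threshold depending on $\mathcal P$, and so it follows from Theorem~\ref{thm_main}.

\section{Proof of the approximation formula}\label{sec_formula}
\subsection{Intuitions}
The residual $S$ is the projection of $Y-b\hat\beta_j$ onto the polyhedron $\{v\colon\|A_{:\sj}^\top v\|_\infty\le n\lambda\}$, and it lands on the face labelled by $\chi^\beta_{\sj}$. The correction in \eqref{e_t} restores the component of $b\hat\beta_j$ parallel to that face. What results is the projection of $Y$ itself onto the affine hull of the face. So the new column does nothing to this vector except choose the face. If it changes $d$ signs, it has at most $(2p)^d$ faces to choose from, and the choice should move the statistic by about $\sqrt{d/n}$, up to logarithms.

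\subsection{A projection identity}
A Lasso solution $\theta$ with design $X$ and residual $r$ satisfies $|X_{:m}^\top r|\le n\lambda$ for all $m$, and $X_{:m}^\top r=n\lambda\,{\rm sign}(\theta_m)$ if $\theta_m\neq0$. Hence two fits $(\theta,r)$ and $(\theta',r')$ whose designs share the column $X_{:m}$ obey the monotonicity relation
\begin{align}
(\theta_m-\theta'_m)\,X_{:m}^\top(r-r')\ge0.
\label{e_mono}
\end{align}
For a sign pattern $s\in\{-1,0,1\}^{[p]\setminus\{j\}}$, define
\[
V(s):=\{v\in\mathbb{R}^n\colon A_{:m}^\top v=n\lambda s_m\text{ whenever }s_m\ne0\}.
\]
Let $F(s)$ be the point of $V(s)$ nearest to $Y$, or $0$ if $V(s)$ is empty. The map $F$ is determined by $A_{:\sj}$ and $Y$.

\begin{lem}\label{lem_id}
We have $F(\chi^\alpha_{\sj})=R_1$ and $F(\chi^\beta_{\sj})=S+(I-P_\cB)b\hat\beta_j$. In particular,
\begin{align}
t(j,B,Y)=\frac1nz^\top F(\chi^\beta_{\sj}).
\label{e_id}
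\end{align}
Moreover, each of the vectors $S-R$, $F(\chi^\beta_{\sj})-R_0$ and $F(\chi^\beta_{\sj})-R_1$ has norm at most $\|a\|_2|\hat\alpha_j|+\|b\|_2|\hat\beta_j|$.
\end{lem}
\begin{proof}
The affine space $V(\chi^\beta_{\sj})$ contains $S$ and is parallel to the range of $I-P_\cB$. Since $\hat\beta_{\sj}$ is supported in $\cB$,
\[
F(\chi^\beta_{\sj})=S+(I-P_\cB)(Y-S)=S+(I-P_\cB)b\hat\beta_j .
\]
The same computation for the first fit gives $F(\chi^\alpha_{\sj})=R_1$.

Let $u:=a\hat\alpha_j-b\hat\beta_j$, so that $S-R-u=A_{:\sj}(\hat\alpha_{\sj}-\hat\beta_{\sj})$. Summing \eqref{e_mono} over $m\ne j$ gives $\langle S-R-u,S-R\rangle\le0$, that is,
\[
\|S-R-u/2\|_2\le\|u\|_2/2.
\]
Thus $\|S-R\|_2\le\|u\|_2\le\|a\|_2|\hat\alpha_j|+\|b\|_2|\hat\beta_j|$. Next,
\[
F(\chi^\beta_{\sj})-R_\omega=\big(S-R-\tfrac12u\big)+\big(\tfrac12I-P_\cB\big)b\hat\beta_j+\big(\tfrac12I-\omega(I-P_\cA)\big)a\hat\alpha_j .
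\]
Both matrices here have eigenvalues $\pm\frac12$, so the triangle inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_det}}\label{sec_pf1}
Let $\Delta:=\{m\ne j\colon\chi_m^\alpha\ne\chi_m^\beta\}$ and $Q:=P_{\cA\cup\Delta}-P_{\cA\setminus\Delta}$. Note that $\cA\setminus\Delta\subseteq\cB\subseteq\cA\cup\Delta$. Consider $h:=F(\chi^\beta_{\sj})-F(\chi^\alpha_{\sj})$.

For any feasible $s$, the vector $Y-F(s)$ lies in the span of the columns with $s_m\ne0$. Hence $P_{\cA\cup\Delta}h=h$. For $m\in\cA\setminus\Delta$, both terms of $h$ satisfy the equation $A_{:m}^\top v=n\lambda\chi^\alpha_m$. Hence $P_{\cA\setminus\Delta}h=0$. Therefore $h=Qh$, and by Lemma~\ref{lem_id},
\[
\Big|t(j,B,Y)-\frac1nz^\top R_1\Big|=\frac1n|z^\top Qh|\le\frac1n\|Qz\|_2\|h\|_2\le\Gamma D\sqrt\varepsilon\,(|\hat\alpha_j|+|\hat\beta_j|).
\]
The replacement in the second claim changes the statistic by $\frac1nz^\top(P_\cB-P_\cA)b\,\hat\beta_j^U$. The inclusions above give $P_\cB-P_\cA=Q(P_\cB-P_\cA)$, and $\|P_\cB-P_\cA\|_{\rm op}\le1$. So the change is at most $\frac1n\|Qz\|_2\|b\|_2|\hat\beta_j^U|\le\Gamma D\sqrt\varepsilon\,|\hat\beta_j^U|$. \qed

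\section{Conclusion and future work}\label{sec_conc}
The generalized debiased statistic is stable because, apart from the explicit factor $z$, it sees the resampled column only through a sign pattern, and that pattern changes little. We have not revisited the further results of \citet{liu2024} on normalized coefficients, smooth penalties and false discovery rate control.

Two questions remain. Like the original theorem, ours needs $\lambda$ above a constant; we use this to keep the solutions sparse enough for a lower singular value bound, and we do not know whether it is necessary. Also, our bound of $n^{2/3}$ sign changes may not be sharp. A bound of order $\sqrt n$, as \citet{lin2026} obtain for row deletion, would improve the exponent in \eqref{e_main} from $1/6$ to $1/4$.

\appendix
\section{Sign stability}\label{sec_sign}
In this appendix the designs are deterministic. Fix $K,\kappa,\gamma,H>0$, and call $X\in\mathbb{R}^{n\times p}$ \emph{regular} if
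\[
\|X\|_{\rm op}\le K\sqrt n,\qquad
\|Xv\|_2\ge\kappa\sqrt n\,\|v\|_2\quad\text{whenever }\|v\|_0\le\gamma n.
\]
We assume throughout that
\begin{align}
n\ge3/\gamma,\qquad\lambda\ge\lambda_0:=KH\sqrt{3/\gamma}.
\label{e_lam}
\end{align}

\subsection{Control of change of solution}
Let $(\theta,r)$ and $(\theta',r')$ be fits with the same design $X$ and responses $y$ and $y'$. The vectors $r-r'$ and $X(\theta-\theta')$ add up to $y-y'$, and by \eqref{e_mono} their inner product is nonnegative. Therefore
\begin{align}
\|r-r'\|_2^2\le\langle r-r',y-y'\rangle,\qquad \|X(\theta-\theta')\|_2\le\|y-y'\|_2.
\label{e_firm}
\end{align}

\begin{lem}\label{lem_lip}
If $X$ is regular and $\|y\|_2,\|y'\|_2\le Hn$, then $\|\theta\|_0\le\gamma n/3$ and
$\kappa\sqrt n\,\|\theta-\theta'\|_2\le\|y-y'\|_2$. In particular, the solution is unique.
\end{lem}
\begin{proof}
Comparing with the zero response in \eqref{e_firm} gives $\|r\|_2\le Hn$. Hence $(n\lambda)^2\|\theta\|_0\le\|X^\top r\|_2^2\le K^2H^2n^3$, and the first claim follows from \eqref{e_lam}. It holds for $\theta'$ too, so regularity applies to $\theta-\theta'$, and \eqref{e_firm} gives the second claim.
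\end{proof}

\subsection{Control of the subgradient near the edge}
\begin{lem}\label{lem_edge}
Let $X$ be regular, and put $g(y):=\frac1nX^\top r$, where $r$ is the residual for the response $y$. If $y$ is Gaussian with any mean and covariance $n\sigma^2I_n$, then for all $m\in[p]$ and $0<\epsilon\le\lambda$,
\[
\PP\big[\|y\|_2\le Hn,\ \lambda-\epsilon\le|g_m(y)|<\lambda\big]\le\frac{K\epsilon}{\sigma\kappa^2}.
\]
\end{lem}
\begin{proof}
Let $\mathcal E:=\{y\colon\|y\|_2\le Hn,\ \lambda-\epsilon\le g_m(y)<\lambda\}$, and suppose that $y$ and $y'=y+\xi X_{:m}$ both lie in $\mathcal E$. Then $\theta_m=\theta'_m=0$. So $r'-r=Xv$, where $v:=\xi e_m+\theta-\theta'$ has $v_m=\xi$. By Lemma~\ref{lem_lip}, $\|v\|_0\le2\gamma n/3+1\le\gamma n$. Regularity and \eqref{e_firm} now give
\[
\kappa^2n\xi^2\le\|r'-r\|_2^2\le\langle r'-r,y'-y\rangle=n\xi\big(g_m(y')-g_m(y)\big)\le n|\xi|\epsilon .
\]
Thus $|\xi|\le\epsilon/\kappa^2$.

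Write the Gaussian vector as $y_\perp+UX_{:m}$ with $y_\perp$ orthogonal to $X_{:m}$. Then $U$ is Gaussian, independent of $y_\perp$, with standard deviation $\sigma\sqrt n/\|X_{:m}\|_2\ge\sigma/K$. Given $y_\perp$, membership in $\mathcal E$ confines $U$ to an interval of length $\epsilon/\kappa^2$. So $\mathcal E$ has probability at most $K\epsilon/(\sqrt{2\pi}\,\sigma\kappa^2)$. The same bound holds for $-\mathcal E$, and the event in the lemma is $\mathcal E\cup(-\mathcal E)$ because $g$ is odd.
\end{proof}

\subsection{Control of change of signs}
\begin{cor}\label{cor_change}
Let $A$ and $B$ be regular and agree outside column $j$, and let $Y$ be Gaussian with covariance $n\sigma^2I_n$. Put
\[
N_j:=|\{m\ne j\colon\chi^\alpha_m\ne\chi^\beta_m\}|,\qquad L_j:=|\hat\alpha_j|+|\hat\beta_j|.
\]
For any event $G\subseteq\{\|Y\|_2\le Hn\}$ and any $0<\epsilon\le\lambda$,
\[
\E[N_j1_G]\le\frac{2pK\epsilon}{\sigma\kappa^2}+\frac{K^4}{\epsilon^2}\E[L_j^21_G].
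\]
\end{cor}
\begin{proof}
Let $g^\alpha:=\frac1nA^\top R$ and $g^\beta:=\frac1nB^\top S$. If the signs differ at $m$, then one of $g_m^\alpha,g_m^\beta$ equals $\pm\lambda$ and the other takes a different value. So either the other has absolute value in $[\lambda-\epsilon,\lambda)$, or $|g^\alpha_m-g^\beta_m|>\epsilon$. Lemma~\ref{lem_edge}, applied to $A$ and to $B$, bounds the expected number of coordinates of the first kind on $G$. There are at most $K^4L_j^2/\epsilon^2$ of the second kind, since Lemma~\ref{lem_id} gives
\[
\|g^\alpha_{\sj}-g^\beta_{\sj}\|_2=\frac1n\|A_{:\sj}^\top(R-S)\|_2\le K^2L_j .\qedhere
\]
\end{proof}

\section{The case of sub-Gaussian designs}\label{sec_sub}
We now assume Condition $\mathcal P$. Note that $n\le p\le n/\delta$, and that $(B^{(j)},w)$ has the same law as $(A,w)$.

\subsection{The good event}
We use the following form of \citet[Theorem~5.39]{vershynin2012}. Let $Z$ be an $n\times k$ matrix with independent isotropic sub-Gaussian rows. For every $\tau\ge0$, with probability at least $1-2e^{-c_0\tau^2}$,
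\[
\big|\|Zv\|_2-\sqrt n\big|\le C_0\sqrt k+\tau\quad\text{for all unit vectors }v,
\]
where $c_0,C_0>0$ depend only on a bound for the sub-Gaussian norms of the rows.

For $T\subseteq[p]$, this applies to $Z=A_{:T}\Sigma_{TT}^{-1/2}$, whose rows satisfy \eqref{e_sg} with constant $\kappa_1C_{\rm sg}$. Taking $T=[p]$ and $\tau=\sqrt n$ gives the upper bound in the definition of regularity, with $K:=\sqrt{\kappa_1}(2+C_0/\sqrt\delta)$. For the lower bound, take $\tau=\sqrt n/4$ and $\kappa:=1/(2\sqrt{\kappa_1})$. Choose $\gamma\in(0,1)$ so small that $C_0\sqrt\gamma\le1/4$ and $(e/(\gamma\delta))^\gamma\le e^{c_0/32}$. There are then at most $e^{c_0n/32}$ sets $T$ with $|T|\le\gamma n$, each failing with probability at most $2e^{-c_0n/16}$. So $A$ is regular with probability at least $1-4e^{-c_0n/32}$.

Define
\[
G_0:=\{A\text{ is regular},\ \|w\|_2\le2\sigma n\},\qquad G_j:=G_0\cap\{B^{(j)}\text{ is regular}\}.
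\]
Chebyshev's inequality gives $\PP[\|w\|_2>2\sigma n]\le1/n$, so $\PP[G_j^c]\le C/n$. On $G_j$, both $Y$ and $B^{(j)}\alpha+w$ have norm at most $Hn$, where $H:=K\sqrt{M_2/\delta}+2\sigma$; for $Y$ this already holds on $G_0$.

These constants fix $\lambda_0$ through \eqref{e_lam}. We may assume that $n\ge3/\gamma$ and $n^{-1/3}\le\lambda_0$, since \eqref{e_main} holds for bounded $n$ after enlarging $C$. We always take the Lasso solution of least norm, so that it is a function of its own data. By Lemma~\ref{lem_lip}, any other choice agrees with this one on $G_j$.

\subsection{Size of the coefficients}
Let $N_j$ and $L_j$ be as in Corollary~\ref{cor_change}, with $B=B^{(j)}$.
\begin{lem}\label{lem_size}
$\frac1p\sum_{j=1}^p\E[L_j^21_{G_j}]\le C$.
\end{lem}
\begin{proof}
Lemma~\ref{lem_lip} with $y'=0$ gives $\|\hat\alpha\|_2^2\le Cn$ on $G_0$. Fix $j$, and let $\tilde\beta$ be the Lasso solution for the design $B^{(j)}$ and the response $B^{(j)}\alpha+w$. Equality of laws gives $\E[\tilde\beta_j^21_{G_j}]\le\E[\hat\alpha_j^21_{G_0}]$. This response differs from $Y$ by $(b-a)\alpha_j$, so Lemma~\ref{lem_lip} gives $|\hat\beta_j-\tilde\beta_j|\le2K|\alpha_j|/\kappa$ on $G_j$. Hence $\E[L_j^21_{G_j}]\le C(\E[\hat\alpha_j^21_{G_0}]+\alpha_j^2)$. Now sum over $j$.
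\end{proof}

\subsection{A union bound over sign patterns}
We use Hoeffding's inequality in the form of \citet[Theorem~2.6.3]{vershynin2018}. If $z_1,\dots,z_n$ are independent and centered with $\|z_i\|_{\psi_2}\le\nu$, then for every fixed $v$ and $x\ge0$,
\[
\PP[|z^\top v|>x\|v\|_2]\le2\exp(-c_1x^2/\nu^2),
\]
where $c_1>0$ is absolute. Let $d(s)$ be the Hamming distance from $s$ to $\chi^\alpha_{\sj}$.

\begin{lem}\label{lem_union}
For each $j$, with probability at least $1-4/n$, all sign patterns $s$ and both $\omega\in\{0,1\}$ satisfy
\begin{align}
|z^\top(F(s)-R_\omega)|\le C(\ln n)\sqrt{1+d(s)}\;\|F(s)-R_\omega\|_2 .
\label{e_union}
\end{align}
\end{lem}
\begin{proof}
By \eqref{e_sg} and Jensen's inequality, $\|z_i\|_{\psi_2}\le2\|A_{1j}\|_{\psi_2}\le C_1$, where $C_1$ depends only on $\mathcal P$. By Markov's inequality, outside an event of probability $2/n$,
\[
\E[\exp(z_i^2/C_1^2)\mid A,w]\le n^2\quad\text{for all }i\in[n].
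\]
Condition on such a pair $(A,w)$. Jensen's inequality for the power $1/(2\log_2n)$ shows that each $z_i$ has conditional sub-Gaussian norm at most $C_1\sqrt{2\log_2n}$. The $z_i$ are conditionally independent and centered, because the rows of $A$ are independent and $\mu_{:j}$ is the conditional mean. The vectors $F(s)-R_\omega$ and the numbers $d(s)$ are now fixed.

By Hoeffding's inequality, if $C$ is large enough, \eqref{e_union} fails for a given $(s,\omega)$ with probability at most $2(4p)^{-1-d(s)}$. At most $(2p)^d$ patterns have $d(s)=d$. The conditional probability of any failure is therefore at most
\[
\sum_{d\ge0}4(2p)^d(4p)^{-1-d}=\frac2p\le\frac2n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Apply Corollary~\ref{cor_change} conditionally on $(A,B^{(j)})$, with $\epsilon=n^{-1/3}$, and average over $j$. By Lemma~\ref{lem_size},
\begin{align}
\frac1p\sum_{j=1}^p\E[N_j1_{G_j}]\le C(n\epsilon+\epsilon^{-2})\le Cn^{2/3}.
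\label{e_count}
\end{align}
Next take $s=\chi^\beta_{\sj}$ in \eqref{e_union}, so that $d(s)=N_j$. By \eqref{e_id} and the norm bound in Lemma~\ref{lem_id}, on $G_j$ and the event of Lemma~\ref{lem_union},
\[
\err_j\le\frac{C\ln n}{\sqrt n}\sqrt{1+N_j}\;L_j .
\]
These two events hold together with probability at least $1-C/n$. Cauchy--Schwarz, \eqref{e_count} and Lemma~\ref{lem_size} yield
\begin{align*}
\frac1p\sum_{j}\E[\err_j\wedge1]
&\le\frac Cn+\frac{C\ln n}{\sqrt n}\Big(\frac1p\sum_j\E[(1+N_j)1_{G_j}]\Big)^{1/2}\Big(\frac1p\sum_j\E[L_j^21_{G_j}]\Big)^{1/2}\\
&\le Cn^{-1/6}\ln n.
\end{align*}
This is \eqref{e_main}. The last assertion follows from $\PP[\err_j>n^{-1/12}]\le n^{1/12}\,\E[\err_j\wedge1]$. \qed

\begin{thebibliography}{99}
\bibitem[Auddy et~al.(2023)]{auddy2023}
A.~Auddy, H.~Zou, K.~Rahnama Rad, and A.~Maleki.
Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers (extended version).
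arXiv:2310.17629, 2023.

\bibitem[Bauschke and Combettes(2017)]{bauschke2017}
H.~H. Bauschke and P.~L. Combettes.
\emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}.
Springer, second edition, 2017.

\bibitem[Bellec and Zhang(2023)]{bellec2023}
P.~C. Bellec and C.-H. Zhang.
Debiasing convex regularized estimators and interval estimation in linear models.
\emph{Annals of Statistics}, 51(2):391--436, 2023.

\bibitem[Cand\`es et~al.(2018)]{candes2018}
E.~Cand\`es, Y.~Fan, L.~Janson, and J.~Lv.
Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection.
\emph{Journal of the Royal Statistical Society, Series B}, 80(3):551--577, 2018.

\bibitem[Celentano et~al.(2023)]{celentano2023}
M.~Celentano, A.~Montanari, and Y.~Wei.
The Lasso with general Gaussian designs with applications to hypothesis testing.
\emph{Annals of Statistics}, 51(5):2194--2220, 2023.

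\bibitem[Javanmard and Montanari(2014)]{javanmard2014}
A.~Javanmard and A.~Montanari.
Hypothesis testing in high-dimensional regression under the Gaussian random design model: asymptotic theory.
\emph{IEEE Transactions on Information Theory}, 60(10):6522--6554, 2014.

\bibitem[Lin et~al.(2026)]{lin2026}
H.~Lin, S.~Liu, A.~Maleki, V.~Mirrokni, C.~Shang, D.~P. Woodruff, H.~Yang, and W.~Zhang.
On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions.
arXiv:2610.27502, 2026.

\bibitem[Liu(2024)]{liu2024}
J.~Liu.
Stability of a generalized debiased Lasso with applications to resampling-based variable selection.
arXiv:2405.03063, 2024.

\bibitem[Russo and Zou(2020)]{russo2020}
D.~Russo and J.~Zou.
How much does your data exploration overfit? Controlling bias via information usage.
\emph{IEEE Transactions on Information Theory}, 66(1):302--323, 2020.

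\bibitem[Tibshirani and Taylor(2012)]{tibshirani2012}
R.~J. Tibshirani and J.~Taylor.
Degrees of freedom in lasso problems.
\emph{Annals of Statistics}, 40(2):1198--1232, 2012.

\bibitem[van~de Geer et~al.(2014)]{vandegeer2014}
S.~van~de Geer, P.~B\"uhlmann, Y.~Ritov, and R.~Dezeure.
On asymptotically optimal confidence regions and tests for high-dimensional models.
\emph{Annals of Statistics}, 42(3):1166--1202, 2014.

\bibitem[Vershynin(2012)]{vershynin2012}
R.~Vershynin.
Introduction to the non-asymptotic analysis of random matrices.
In \emph{Compressed Sensing: Theory and Applications}, pages 210--268. Cambridge University Press, 2012.

\bibitem[Vershynin(2018)]{vershynin2018}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, first edition, 2018.

\bibitem[Zhang and Zhang(2014)]{zhang2014}
C.-H. Zhang and S.~S. Zhang.
Confidence intervals for low dimensional parameters in high dimensional linear models.
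\emph{Journal of the Royal Statistical Society, Series B}, 76(1):217--242, 2014.
\end{thebibliography}

\end{document}
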